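\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\numberwithin{equation}{section}

\begin{center}
{\Large \bf Black hole thermodynamics on every torus}
\vskip .5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In AdS$_3$, the Euclidean path integral predicts infinitely many black
hole phases, which tile the upper half plane of the boundary modulus
$\tau$. For non-supersymmetric conformal field theories with a sparse
spectrum, this has been verified in the region $\im\tau>1$ and its
images, which contain none of the phase boundaries. I derive the whole
phase diagram, assuming only unitarity, modular invariance, and that
the entropy of the light states is at most half the
Hartman-Keller-Stoica bound. The partition function equals three
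modular images of its light part, up to a remainder smaller than the
dominant saddle by $e^{-c/200}$. Some strengthening of the usual bound
is necessary: the result is false if one half is replaced by any
number larger than $\sqrt3/2$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

In the Euclidean approach to quantum gravity~\cite{gh}, the
temperature $T=\kappa/2\pi$ and entropy $S=A/4G$ of a black hole
follow from a single formula,
\begin{equation} \label{saddle}
\ln Z \approx -I_s ,
\end{equation}
where $I_s$ is the least action of a smooth Riemannian solution with
the given boundary. My purpose is to derive \eqref{saddle} from a
microscopic sum over states, in three bulk dimensions, for an
arbitrary flat boundary torus and without supersymmetry.

The starting point is the account in Ross's lectures~\cite{ross},
which describes two tests of \eqref{saddle} in AdS$_3$. Cardy's
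formula gives the entropy of the BTZ black hole~\cite{strom}, and the
elliptic genus can be written as a sum over an $SL(2,\mathbb Z)$
family of black holes~\cite{ms,farey}. The first test applies at high
temperature. The second covers every torus, but concerns a
supersymmetric index and depends on holomorphy (see
also~\cite{modern,mw,bckmp}).

The first test has since been much extended. Hartman, Keller and
Stoica (HKS)~\cite{hks} proved \eqref{saddle} at all temperatures for
theories with large central charge and a sparse light spectrum. Their
conjecture for real angular potentials was proved by Anous, Mahajan
and Shaghoulian~\cite{ams} and by Dey, Pal and Qiao~\cite{dpq};
see~\cite{pr} for recent work. These arguments need every term in $Z$
to be positive. A Riemannian torus has an imaginary angular potential,
and HKS point out that their method does not apply directly to this
case. Taking absolute values gives the result for $\im\tau>1$ and the
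modular images of this region, which include the high temperature
limits studied in~\cite{fractals}. However, the lines of phase
transitions are the images of the arc $|\tau|=1$,
$|\re\tau|\le\frac12$, which lies in $\im\tau\le1$. Below
$\im\tau=1$, the absolute values of the heavy terms sum to
exponentially more than $e^{-I_s}$, so \eqref{saddle} can only hold
through cancellations. It is known that subtracting a modular
completion of the light states leaves a square-integrable
remainder~\cite{harm}, but this does not say how large it is.

I will show that the cancellations are forced if the density of light
states grows no faster than $e^{2\pi\sqrt{h\bar h}}$. The
corresponding bound in~\cite{hks} is $e^{4\pi\sqrt{h\bar h}}$, and we
will see that this weaker bound is insufficient. No assumption is made
about the states whose weights lie a finite fraction of $c$ above the
black hole threshold.

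Section~\ref{rev} recalls the gravitational prediction, and
section~\ref{cft} states the hypothesis and the result. In
section~\ref{above}, I bound the number of states above the
threshold. This is an auxiliary estimate, for which I claim no
priority. It uses a test function and its Fourier transform, in the
manner of~\cite{ce,hmr,mz}, together with the comparison argument
of~\cite{hks} and the exchange of left and right movers
from~\cite{ams}. The cancellations are obtained in
section~\ref{discs}, by applying Cauchy's formula on a disc in the
complexified moduli space. The use of a different modular frame on
each arc of a contour goes back to the circle method~\cite{rad}, and
estimates by analytic discs are standard in several complex
variables~\cite{pol}. The new ingredient is a disc which winds once
for the left movers and twice for the right movers, so that both turn
towards the same three cusps. Section~\ref{thermo} draws the
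thermodynamic conclusions and discusses how far the hypothesis could
be relaxed.

\section{Review of black holes in AdS$_3$}
\label{rev}

Take the boundary to be the torus on which $\phi+it_E$ has periods
$2\pi$ and $2\pi\tau$, with $\tau=x+iy$. The smooth solutions with
this boundary are solid tori~\cite{ms,farey,mw},
\begin{equation}
ds^2=\ell^2\left(dr^2+\sinh^2 r\,d\psi^2+\cosh^2 r\,d\chi^2\right).
\end{equation}
They are labelled by the contractible cycle $m\tau+n$. If $\gamma\in
SL(2,\mathbb Z)$ has bottom row $(m,n)$, then $\psi+i\chi$ has periods
$2\pi$ and $2\pi\gamma\tau$, and the action is
\begin{equation} \label{action}
I_\gamma=-2N\im\gamma\tau=-\frac{2Ny}{|m\tau+n|^2},\qquad
N=\frac{\pi c}{12},
\end{equation}
where $c=3\ell/2G$~\cite{bh}. The solution with $m=0$ is thermal
AdS. Those with $m\ge1$ are black holes, with a horizon at $r=0$ of
length $A=2\pi\ell\im\gamma\tau$. The contractible circle has period
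$\beta=2\pi my$ in $t_E$, and regularity gives $\kappa=2\pi/\beta$.

The least action $I_s$ is attained when $\gamma\tau$ lies in the
standard fundamental domain. By modular invariance and reflection, it
is enough to study
\begin{equation}
\mathcal F=\{0\le x\le\tfrac12,\ |\tau|\ge1\},
\end{equation}
where $I_s=-2Ny$. Three solutions will matter. I label them by the
cusps $k=\infty,0,1$, with
\begin{equation}
\gamma_\infty\tau=\tau,\qquad \gamma_0\tau=-\frac1\tau,\qquad
\gamma_1\tau=-\frac1{\tau-1}.
\end{equation}
The first two have equal action on $|\tau|=1$, and all three meet at
the triple point $\tau_*=e^{i\pi/3}$. We will use the functions
$p_k=1/\im\gamma_k\tau$, that is,
\begin{equation} \label{pk}
p_\infty=\frac1y,\qquad p_0=\frac{|\tau|^2}{y},\qquad
p_1=\frac{|\tau-1|^2}{y}.
\end{equation}
Each is convex in $(x,y)$, and $p_jp_k\ge1$ for $j\ne k$.

\section{Sparse conformal field theories}
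\label{cft}

\subsection{Statement of the result}

Consider a sequence of theories with $c\to\infty$. For a state of
weights $(h,\bar h)$, write
\begin{equation}
a=\frac{24h}{c}-1,\qquad b=\frac{24\bar h}{c}-1 .
\end{equation}
Giving the right movers their own modulus $\sigma$ in the upper half
plane, the partition function is
\begin{equation} \label{Z}
Z(\tau,\sigma)=\int d\rho\; e^{iN(\tau a-\bar\sigma b)} .
\end{equation}
The Riemannian torus is $\sigma=\tau$. I assume that $\rho$ is a
positive measure on $h,\bar h\ge0$ which includes the vacuum, that
\eqref{Z} converges absolutely, and that $Z(\tau,\tau)$ is $SL(2,\mathbb
Z)$ invariant. Since $Z$ is holomorphic in $\tau$ and $\bar\sigma$, it
follows that $Z(\gamma\tau,\gamma\sigma)=Z(\tau,\sigma)$. A prime will
denote a right-moving quantity, so $y'=\im\sigma$ and
$p_k'=p_k(\sigma)$.

To allow for quantum shifts of the black hole threshold, choose widths
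$\delta\ge1$ and $\varepsilon$ depending on $c$, with
$\varepsilon/(\delta+\ln c)\to\infty$ and $\varepsilon/c\to0$. For
example, one may take $\delta=1$ and $\varepsilon=\ln^2c$. A state is
\textit{light} if
\begin{equation}
\min(h,\bar h)<\frac c{24}-\delta\qquad\mbox{or}\qquad
\max(h,\bar h)\le\frac c{24}+\varepsilon .
\end{equation}
The sequence is \textit{$\alpha$-sparse} if, for every $\eta>0$ and
all sufficiently large $c$,
\begin{equation} \label{sparse}
\int_{\rm light}d\rho\;\exp\left[-4\pi\alpha\sqrt{h\bar h}
-\eta\left(c+\sqrt{c(h+\bar h)}\right)\right]\le1 .
\end{equation}
This is a precise form of $\rho\lesssim e^{4\pi\alpha\sqrt{h\bar h}}$.
The bound used in~\cite{hks} corresponds to $\alpha=1$. The
descendants of the vacuum satisfy \eqref{sparse} for every
$\alpha\ge0$.

Let $L$ be the contribution of the light states to \eqref{Z}, and let
$L_k=L(\gamma_k\tau,\gamma_k\sigma)$. The main result is:
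\textit{For a $\frac12$-sparse sequence and any compact subset of
$\mathcal F$,
\begin{equation} \label{main}
\left|Z-L_\infty-L_0-L_1\right|\le e^{-I_s-c/200}
\end{equation}
at $\sigma=\tau$, for all $\tau$ in the subset and all sufficiently
large $c$. The same bound, with $I_s=-2Ny$, holds for $(\tau,\sigma)$
in a neighbourhood of these points which is independent of $c$.}

\subsection{The light states}

Here and below, $o(1)$ refers to $c\to\infty$, and is uniform for
$\tau,\sigma$ in compact sets. Write $X=a+1$ and $Y=b+1$, so that
$2\pi\sqrt{h\bar h}=N\sqrt{XY}$. Light states have $\min(X,Y)\le
1+o(1)$. Hence \eqref{sparse} with $\alpha=\frac12$ gives
\begin{equation}
\frac1N\ln|L|\le y+y'+\sup_{\min(X,Y)\le1}
\left(\sqrt{XY}-yX-y'Y\right)+o(1).
\end{equation}
Put $p=1/y$ and $p'=1/y'$. If $pp'\le4$, the supremum is zero.
Otherwise, maximising over $Y$ at fixed $X\le1$ gives $X(p'/4-y)$, so
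this range contributes at most $1/p'+p'/4$ to the right side. The
range $Y\le1$ similarly gives $1/p+p/4$. The function
\begin{equation}
\Lambda(q)=\frac1q+\frac q4
\end{equation}
satisfies $\Lambda(q)=\Lambda(4/q)$, and is convex and increasing for
$q\ge2$. When $pp'>4$, it is therefore largest at the larger of $p$
and $p'$. In all cases,
\begin{equation} \label{Lbound}
\frac1N\ln|L|\le\max\left\{y+y',\ \Lambda\big(\max(2,p,p')\big)\right\}+o(1).
\end{equation}

\section{States above the threshold}
\label{above}

It would be convenient if the entropy of the remaining states never
exceeded Cardy's value $2N(\sqrt a+\sqrt b)$. This can fail near the
threshold even when there are no light primaries besides the
vacuum~\cite{clm}. In this section I confine the possible excess to an
explicit region and bound its size.

\subsection{Modular invariance as a Fourier transform}

Let $\tilde\rho$ be the spectral measure of
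$Z\,\vartheta(\tau)\overline{\vartheta(\sigma)}$, where
$\vartheta(\tau)=\sum_je^{i\pi j^2\tau}$. Clearly $\tilde\rho\ge\rho$.
The measure $\tilde\rho$ is also $\frac12$-sparse: raising the weights
by $j^2/2$ and $j'^2/2$ cannot make a state light, and the term in
\eqref{sparse} proportional to $\eta$ controls the sum over $j,j'$.

Put $z=\sqrt a$ and $z'=\sqrt b$, each of which lies in
$[0,\infty)\cup i[0,1]$, and call their real parts $P$ and $P'$. For
$y,y'\le1$, modular invariance and $a,b\ge-1$ give $Z(iy,iy')\le
Z(i,i)e^{N(1/y+1/y')}$. Choosing $y=1/R$ and $y'=1/R'$, we see that in
each fixed theory
\begin{equation} \label{growth}
\tilde\rho\,\{P\le R,\ P'\le R'\}=O\left(\sqrt{RR'}\,e^{2N(R+R')}\right),
\qquad R,R'\ge1.
\end{equation}

Define $\hat\varphi(\xi)=\sqrt{N/\pi}\int\varphi(z)e^{2iNz\xi}dz$.
Suppose $\varphi_1,\varphi_2$ are even and continuous, and that they
and their transforms are $O(e^{-B|z|})$ on the real axis for some
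$B>2N$. They then extend analytically past $|\im z|=1$, and
\begin{equation} \label{fourier}
\int d\tilde\rho\;\varphi_1(z)\varphi_2(z')
=\int d\tilde\rho\;\hat\varphi_1(z)\hat\varphi_2(z').
\end{equation}
For Gaussians $e^{-Nyz^2}$, this is invariance under
$\tau\to-1/\tau$, with the factors of $\sqrt y$ supplied by
$\vartheta$. Differentiating in $y$ extends it to even polynomials
times Gaussians, and summing a Taylor series extends it to
$e^{-Nyz^2}\cos(2N\xi z)$. Integrate this against
$\sqrt{N/\pi}\,e^{-Ny\xi^2}\hat\varphi(\xi)$ and let $y\to0$. The
resulting functions and their transforms converge to $\varphi$ and
$\hat\varphi$ with a uniform bound $O(e^{-B|z|})$. By the Fourier
integral, they also converge uniformly on $i[0,1]$. Dominated
convergence and \eqref{growth} give \eqref{fourier}.

\subsection{A test function}

We want a positive function which decays at the same rate as the Cardy
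density grows, and whose transform is under control. For $\lambda>0$
and $0\le t\le1$, define
\begin{equation}
q_\lambda(t)=\frac2\pi\arcsinh\left(\lambda\sin\frac{\pi t}2\right),
\qquad Q_\lambda(t)=2\int_0^tq_\lambda ,
\end{equation}
and set $r_\lambda=q_\lambda(1)$ and $D_\lambda=Q_\lambda(1)$. On the
strip $|\im z|\le1$, cut along the real axis for $|z|\ge r_\lambda$,
let
\begin{equation}
f_\lambda(z)=\frac4\pi\re\int_0^z
\arcsin\left(\frac1\lambda\sinh\frac{\pi w}2\right)dw .
\end{equation}
This is even and continuous across the cuts. For real $z\ge0$, the
function $f_\lambda'/2$ is the inverse of $q_\lambda$ up to
$r_\lambda$, and equals one beyond. Thus for real $\xi$,
\begin{equation} \label{legendre}
f_\lambda(\xi)=\max_{0\le t\le1}\big(2t|\xi|-Q_\lambda(t)\big),\qquad
f_\lambda(it)=-Q_{1/\lambda}(t).
\end{equation}
In particular $f_\lambda(\xi)=2|\xi|-D_\lambda$ for $|\xi|\ge
r_\lambda$. The real part of the integrand is non-negative for $\re
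w\ge0$, and vanishes on $|\im w|=1$. So $f_\lambda(\xi+it)\ge
f_\lambda(it)$, and $f_\lambda=-D_{1/\lambda}$ on the edges of the
strip.

The Green's function of the strip for a source at a real point $s$ is
$\mathcal G(z-s)$, where $\mathcal G(z)=-\ln|\tanh(\pi z/4)|$. Reading
off the jump in the normal derivative across the cuts,
\begin{equation} \label{green}
f_\lambda(z)+D_{1/\lambda}=\int_{r_\lambda}^\infty
\big[\mathcal G(z-s)+\mathcal G(z+s)\big]d\nu(s),
\end{equation}
where
\begin{equation}
d\nu=\frac4{\pi^2}\arccosh\left(\frac1\lambda\sinh\frac{\pi s}2\right)ds .
\end{equation}
Indeed, the difference of the two sides of \eqref{green} is harmonic,
vanishes on the edges and grows at most polynomially, so it is zero.
The density of $\nu$ grows linearly at large $s$.

We now replace $\nu$ by discrete zeros. Let $K$ be large. For
$0<u<1$, define $s_j$ by $\frac K2\nu([r_\lambda,s_j])=j+u$, and set
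\begin{equation}
\psi_\lambda(z)=e^{KD_{1/\lambda}}\int_0^1du\prod_{j\ge0}
\tanh^2\frac{\pi(z-s_j)}4\,\tanh^2\frac{\pi(z+s_j)}4 .
\end{equation}
This is even and holomorphic in the strip. The product is non-negative
on the real and imaginary axes, and the average over $u$ of its
logarithm is given by \eqref{green}. Jensen's inequality then gives
\begin{equation} \label{lower}
\psi_\lambda\ge e^{-Kf_\lambda}\qquad\mbox{on both axes.}
\end{equation}

For an upper bound, truncate $\mathcal G$ at the height
$\mathcal G_0=\ln[K(1+|z|)]$. This changes $K$ times the integral in
\eqref{green} by $O(1)$. The truncated function is unimodal in $s$, so
its sum over the $s_j$ differs from its integral against $\frac
K2d\nu$ by at most $\mathcal G_0$. Hence, with $C$ denoting various
constants independent of $K$ and $z$,
\begin{equation} \label{upper}
|\psi_\lambda(z)|\le C\,[K(1+|z|)]^4e^{-Kf_\lambda(z)} .
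\end{equation}

Let $\check\psi_\lambda$ be the Fourier transform with $K$ in place of
$N$. I claim that
\begin{equation} \label{ft}
|\check\psi_\lambda(\xi)|\le[K(1+|\xi|)]^Ce^{-Kf_{1/\lambda}(\xi)}
\end{equation}
for real $\xi$, and for $\xi$ in any compact part of $i(-1,1)$. For
real $\xi\ge0$, move the contour to $\im z=t<1$. On this line
$f_\lambda\ge-Q_{1/\lambda}(t)$, while \eqref{green} gives
$f_\lambda+D_{1/\lambda}\ge(1-t)(|z|-C)/C$. Using the first bound for
$|z|\le C/(1-t)$ and the second beyond,
\begin{equation}
|\check\psi_\lambda(\xi)|\le\left(\frac K{1-t}\right)^C
e^{-K(2t\xi-Q_{1/\lambda}(t))}.
\end{equation}
Choose $t$ to maximise $2t\xi-Q_{1/\lambda}(t)$, subject to
$1-t\ge1/K(1+\xi)$. The restriction costs only a bounded factor, so
\eqref{legendre} gives \eqref{ft}. For $\xi=it$, insert \eqref{upper}
in the Fourier integral and use $2t|z|-f_\lambda(z)\le
Q_\lambda(t)=-f_{1/\lambda}(it)$. The tails converge because $t<1$.

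\subsection{An entropy bound}

Write $r=r_\lambda$ and $r'=r_{1/\lambda}$, so that
\begin{equation} \label{curve}
\sinh\frac{\pi r}2\,\sinh\frac{\pi r'}2=1 .
\end{equation}
From now on, $\lambda$ is restricted to the compact interval on which
$r,r'\ge\frac14$. The region below the curve \eqref{curve} is
symmetric, and is convex in the variables $\ln r,\ln r'$. It contains
$(\frac14,1)$, since $\sinh\frac\pi8\sinh\frac\pi2<0.93$. Therefore
\begin{equation} \label{rr}
\tfrac14\le rr'\le r_1^2<0.315,\qquad
r_1=\tfrac2\pi\ln(1+\sqrt2).
\end{equation}

Fix $v>1$, put $K=v^4N$, and consider
\begin{equation}
\Psi=\psi_\lambda(z/v^3)\,\psi_{1/\lambda}(z'/v^3)
+(\lambda\leftrightarrow1/\lambda).
\end{equation}
Its transform is
\begin{equation}
\hat\Psi=v^2\check\psi_{1/\lambda}(z/v)\,\check\psi_\lambda(z'/v)
+(\lambda\leftrightarrow1/\lambda),
\end{equation}
and both decay fast enough for \eqref{fourier}. Compare the terms in
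the order written, using \eqref{lower} and \eqref{ft}. The difference
$f_\lambda(z/v)-f_\lambda(z/v^3)$ is at least $\min(a,\sqrt a)/C$ for
$a\ge0$, and at least $-C|a|$ for $a<0$. A state which is not light
has $a,b\ge-24\delta/c$ and $\max(a,b)>24\varepsilon/c$. As
$\varepsilon\gg\delta+\ln c$, the gain in the exponent beats the
prefactors, and $|\hat\Psi|\le\frac12\Psi$ on all such states at large
$c$. Since $\Psi\ge0$ on every state, \eqref{fourier} implies
\begin{equation} \label{compare}
\int_{\rm not\ light}d\tilde\rho\;\Psi\le
2\int_{\rm light}d\tilde\rho\;|\hat\Psi| .
\end{equation}

To estimate the right side, we need
\begin{equation} \label{lightineq}
\sqrt{XY}\le\big[f_\lambda(z)+D_{1/\lambda}\big]
+\big[f_{1/\lambda}(z')+D_\lambda\big]\qquad
\mbox{if }\min(X,Y)\le1 .
\end{equation}
Concavity gives $q_\lambda(t)\ge rt$, so the second bracket is at
least $rY$ for $b\le0$. For real $z'$, we have
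$f_{1/\lambda}'\ge2\min(1,\lambda z')\ge2\min(1,rz')$. So the bracket
is still at least $rY$ for $z'\le1/r$, and it is at least $r+z'$ for
$z'>1/r$. The first bracket obeys the same bounds with $r'$ in place
of $r$. If both bounds are of the first kind, \eqref{lightineq}
follows from $r'X+rY\ge2\sqrt{rr'XY}$ and \eqref{rr}. Otherwise, say
$z'>1/r$. Then $X\le1$, and $\sqrt{XY}\le\sqrt X+z'\le r'X+r+z'$. This
proves \eqref{lightineq}.

Now insert \eqref{ft} and \eqref{sparse} in \eqref{compare}. The right
side is bounded by a supremum over light states. This is attained in a
bounded region, because $\sqrt{XY}$ grows like $\max(P,P')$ on the
light states, while $f_\lambda$ has asymptotic slope two. By
\eqref{lightineq} and continuity, the right side is at most
$e^{N(D_\lambda+D_{1/\lambda}+\eta)}$ for any given $\eta>0$, if $v$
is close enough to one and $c$ is large. On the left, use
\eqref{lower} together with $v^4f_\lambda(z/v^3)\le vf_\lambda(P)\le
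f_\lambda(P)+2(v-1)P$.

Writing $S_\lambda=f_\lambda+D_\lambda$, we conclude that for every
$\eta>0$ and large $c$,
\begin{equation} \label{entropy}
\int_{\rm not\ light}d\rho\;
e^{-N[S_\lambda(P)+S_{1/\lambda}(P')+\eta(1+P+P')]}\le1 .
\end{equation}
By \eqref{legendre}, $S_\lambda(P)$ is continuous in $\lambda$
uniformly in $P$. Finitely many values of $\lambda$ therefore suffice
to any given accuracy, and \eqref{entropy} remains true if $\lambda$
is chosen separately for each state.

\subsection{Heavy and medium states}

A state which is not light will be called \textit{heavy} if $P\ge
r_\lambda$ and $P'\ge r_{1/\lambda}$ for some allowed $\lambda$, and
\textit{medium} otherwise. Accordingly,
\begin{equation}
Z=L+M+H .
\end{equation}
For a heavy state, $S_\lambda(P)+S_{1/\lambda}(P')=2P+2P'$. Since
$2P-yP^2\le p$,
\begin{equation} \label{Hbound}
\frac1N\ln|H|\le p+p'+o(1).
\end{equation}

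For the medium states, let $q=\max(1,p,p')$. We must bound
\begin{equation} \label{mexp}
S_\lambda(P)+S_{1/\lambda}(P')-(P^2+P'^2)/q .
\end{equation}
By symmetry, take $P'\le P$, and choose the allowed $\lambda\ge1$ for
which $r$ is closest to $P$. Then $P'\le r'$: either $\lambda=1$ and
$P\le r_1$, or $P\ge r$ and we use the fact that the state is not
heavy. On $[0,r']$ we have $S_{1/\lambda}'(P')\ge2P'$, so
\eqref{mexp} increases when $P'$ is raised to $r'$. If $P<r$, then
$\lambda=1$, and we may likewise raise $P$ to $r$. For $P\le r$, the
exponent is thus at most
\begin{equation}
2(r+r')-\frac{(r+r')^2}q+\frac{2rr'}q\le q+\frac{0.63}q .
\end{equation}
If $P>r$, then $\lambda$ is at the end of its range and $r'=\frac14$.
The exponent is then at most $q+\frac12-\frac1{16q}\le\frac{65}{64}q+\frac7{16}$.
Hence
\begin{equation} \label{Mbound}
\frac1N\ln|M|\le\mu\big(\max(1,p,p')\big)+o(1),
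\end{equation}
where
\begin{equation}
\mu(q)=\max\left(q+\frac{0.63}q,\ \frac{65q}{64}+\frac7{16}\right).
\end{equation}
The function $\mu$ is convex and increasing for $q\ge1$, with slope
less than two.

\section{Cancellations on the Euclidean torus}
\label{discs}

At the triple point, \eqref{Hbound} gives the exponent
$4/\sqrt3\approx2.31$, while the saddles have $\sqrt3\approx1.73$. To
improve on this, I express $Z$ as an average over points with
$\sigma\ne\tau$, and use a different modular frame in different parts
of the average.

\subsection{Analytic discs}

We will use either the two cusps $\infty,0$ or the three cusps
$\infty,0,1$. Divide the unit disc in a variable $\zeta$ into equal
sectors, one for each cusp. In the order just given, they are centred
on $1,-1$ or on $1,e^{2\pi i/3},e^{4\pi i/3}$. The radii which
separate the sectors will be called \textit{rays}.

A \textit{good disc} at $\tau_0$ consists of maps $\tau(\zeta)$ and
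$\sigma(\zeta)$ into the upper half plane, and a real harmonic
function $\Phi(\zeta)$. The maps $\tau$ and $\bar\sigma$ are
holomorphic on the closed disc, with $\tau(0)=\sigma(0)=\tau_0$, and
$\Phi$ is the Poisson integral of a piecewise continuous function. For
each cusp $k$ in use, we require
\begin{align}
p_k+p_k'&\le\Phi&&\mbox{on the arc of sector }k, \label{D1}\\
\Lambda\big(\max(2,p_k,p_k')\big)&\le\Phi&&\mbox{on the whole circle}, \label{D2}\\
\mu\big(\max(1,p_k,p_k')\big)&\le\Phi&&\mbox{on the rays bounding sector }k, \label{D3}
\end{align}
and finally
\begin{equation} \label{D4}
\Phi(0)\le2\im\tau_0-\tfrac1{50}.
\end{equation}

Let $R=Z-\sum_kL_k$, summed over the cusps in use. \textit{A good disc
implies}
\begin{equation} \label{Rbound}
|R(\tau_0,\tau_0)|\le e^{N(\Phi(0)+o(1))} .
\end{equation}
To prove this, let $W(\zeta)$ be the bounded holomorphic function with
$W(0)=1$ and $|W|=e^{N(\Phi(0)-\Phi)}$. As $R$ is holomorphic in
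$\zeta$, we can use Cauchy's formula. Writing $Z=L_k+M_k+H_k$ on arc
$k$, by modular invariance,
\begin{equation} \label{cauchy}
R(\tau_0,\tau_0)=\sum_k\frac1{2\pi i}\int_{{\rm arc}\ k}
\Big(H_k-\sum_{j\ne k}L_j+M_k\Big)W\,\frac{d\zeta}\zeta .
\end{equation}
On this arc, $|H_k|\le e^{N(\Phi+o(1))}$ by \eqref{Hbound} and
\eqref{D1}. The $L_j$ obey the same bound, by \eqref{Lbound},
\eqref{D1}, \eqref{D2} and $1/p_j\le p_k$.

The medium states may be too large on the arc, so for $M_k$ we move
the contour. Take it in along one ray to $|\zeta|=1/N$, across the
sector, and out along the other ray. By \eqref{Mbound} and \eqref{D3},
and continuity at $\zeta=0$, we have $|M_k|\le e^{N(\Phi+o(1))}$ on
this path. Since $\int|d\zeta/\zeta|=O(\ln N)$, every term in
\eqref{cauchy} satisfies \eqref{Rbound}.

\subsection{Reduction to three discs}

There are three ways to make new good discs from old ones. First, the
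left sides of \eqref{D1}--\eqref{D3} are convex in $(\tau,\sigma)$,
and \eqref{D4} is linear. So a convex combination of two good triples
$(\tau,\sigma,\Phi)$ with the same cusps is good. Second, adding $is$
to $\tau$ and $\sigma$, with $s>0$, raises each $p_k$ and $p_k'$ by at
most $s$. The translated disc is good if we add $2s$ to $\Phi$.
Third, a two-cusp disc can be reflected, by
$\tau(\zeta)\to-\overline{\tau(\bar\zeta)}$, the same operation on
$\sigma$, and $\Phi(\zeta)\to\Phi(\bar\zeta)$.

Let
\begin{equation}
\tau_1=\frac{5+12i}{13}=e^{i\theta_1}.
\end{equation}
Every point of $\mathcal F$ lies on or vertically above one of the
chords $[-\bar\tau_1,\tau_1]$ and $[\tau_1,\tau_*]$ of the unit
circle. It is therefore enough to find three-cusp discs at $\tau_*$
and $\tau_1$, and a two-cusp disc at $\tau_1$.

Granting these, \eqref{main} follows from \eqref{Rbound} and
\eqref{D4}, because $N/50>c/200$. In the two-cusp region
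$x\le\frac5{13}$, we must also check that $L_1$ is negligible. There
$y\ge\frac{12}{13}$ and $\frac{16}{13y}\le p_1\le y+\frac1y$, so
\eqref{Lbound} bounds its exponent by $\frac{13}8y<2y-\frac13$. For
$\tau_0$ in a compact set, the discs form a compact family, so the
estimates are uniform. Shifting $\tau(\zeta)$ and $\sigma(\zeta)$ by
small independent constants preserves \eqref{D1}--\eqref{D3} at the
price of a small constant in $\Phi$. This gives the extension to a
neighbourhood.

To construct the discs, use the coordinate
$w(\tau)=(\tau-\tau_0)/(\tau-\bar\tau_0)$. If $|w(\tau)|=u$, and
$\theta$ is the angle from $w(k)$ to $w(\tau)$, then
\begin{equation} \label{poisson}
p_k(\tau)=p_k(\tau_0)\,\frac{1+u^2-2u\cos\theta}{1-u^2}.
\end{equation}
At fixed $\theta$ this is convex in $u$, and hence so is
$\mu(\max(1,p_k))$. We can bound it along a ray by linear
interpolation in $u$ between its end values. I write
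$\varrho=|\zeta|$, and will use
\begin{equation} \label{cubic}
c_2\varrho^2-c_3\varrho^3\le\frac{4c_2^3}{27c_3^2}
\qquad(c_2,c_3>0).
\end{equation}

\subsection{The triple point}

At $\tau_0=\tau_*$, all three $p_k$ equal $2/\sqrt3$, and the points
$w(k)$ are the centres $1,e^{2\pi i/3},e^{4\pi i/3}$ of the three
arcs. Take
\begin{equation}
w(\tau)=\frac\zeta2,\qquad w(\sigma)=\frac{\bar\zeta^2}5 .
\end{equation}
The square is the key to the construction. The point $\sigma$ must
circulate in the opposite sense to $\tau$, but at the cube roots of
unity $\bar\zeta^2=\zeta$, so both still face the same cusp. If
$s\in[-\frac\pi3,\frac\pi3]$ is the angle from the centre of arc $k$,
then $p_k+p_k'=\frac2{\sqrt3}g(s)$, where
\begin{equation} \label{g}
g(s)=g_0-g_1\cos s-g_2\cos2s
\end{equation}
and $(g_0,g_1,g_2)=(\frac{11}4,\frac43,\frac5{12})$.

Regard \eqref{g} as a function on the circle with period $2\pi/3$.
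From its Fourier series, its Poisson integral on each ray is
\begin{equation} \label{ray}
\bar g+\frac{3\sqrt3}\pi\sum_{j\ge1}
\left(\frac{g_1}{9j^2-1}+\frac{2g_2}{9j^2-4}\right)\varrho^{3j},
\qquad
\bar g=g_0-\frac{3\sqrt3}{4\pi}(2g_1+g_2).
\end{equation}
All terms in the sum are positive.

Choose the boundary value $\Phi=\frac2{\sqrt3}g+0.005$, so that
\eqref{D1} holds. Then
\begin{equation}
\Phi(0)=\frac{11}{2\sqrt3}-\frac{37}{8\pi}+0.005=1.7082\ldots
<\sqrt3-\tfrac1{50},
\end{equation}
which is \eqref{D4}. On the circle, $p_k,p_k'\le2\sqrt3$ and $g\ge1$.
Since $\Lambda(2\sqrt3)=2/\sqrt3$, we have \eqref{D2}.

On a ray, the left mover has $\cos\theta=\frac12$ and $u\le\frac12$,
so $p_k\le2/\sqrt3$. The right mover has $\cos\theta=-\frac12$ and
$u=\varrho^2/5$, so $p_k'$ rises from $2/\sqrt3$ to $31/(12\sqrt3)$.
Interpolating, and keeping the first term of the sum in \eqref{ray},
\begin{equation}
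\mu\le1.701+0.252\,\varrho^2,\qquad \Phi\ge1.708+0.636\,\varrho^3 .
\end{equation}
The right side of \eqref{cubic} is less than $0.006$, so \eqref{D3}
holds.

\subsection{Three cusps at $\tau_1$}

At $\tau_0=\tau_1$ we have $p_\infty=p_0=\frac{13}{12}$ and
$p_1=\frac43$, and the cusps are at $w=1,e^{2i\theta_1},-e^{i\theta_1}$.
Let $\omega=\theta_1-\frac\pi3$, so that
$\sin\omega=(12-5\sqrt3)/26<0.1285$, and take
\begin{equation}
w(\tau)=\tfrac37e^{i\omega}\zeta,\qquad
w(\sigma)=\tfrac17e^{i\omega}\bar\zeta^2 .
\end{equation}
On arc $k$, the angles in \eqref{poisson} are $s+\omega_k$ and
$-2s+\omega_k$, where
$(\omega_\infty,\omega_0,\omega_1)=(\omega,-\omega,0)$. Now let $g$ be
\eqref{g} with
$(g_0,g_1,g_2)=(\frac{299}{120},\frac{21}{20},\frac7{24})$. Then
\begin{equation}
p_k+p_k'=p_k(\tau_1)\,g+t_k
+p_k(\tau_1)(1-\cos\omega_k)(g_0-g),
\end{equation}
where
\begin{equation}
t_k=p_k(\tau_1)\sin\omega_k\,\sin s\,(g_1-2g_2\cos s).
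\end{equation}
The last term in $p_k+p_k'$ is less than $0.013$. We also have
$g\ge1.15$ and $|t_k|<0.092$, and \eqref{ray} is at least
$1.5027+0.41\varrho^3$.

Choose $\Phi=p_k(\tau_1)g+t_k+0.07$ on arc $k$. This satisfies
\eqref{D1}. Since $t_k$ is odd in $s$,
\begin{equation}
\Phi(0)=\tfrac76\bar g+0.07=1.8231\ldots<\tfrac{24}{13}-\tfrac1{50}.
\end{equation}
On the circle $p_k,p_k'\le\frac{10}3$, and
$\Lambda(\frac{10}3)=\frac{17}{15}$, while $\Phi>1.2$. This gives
\eqref{D2}.

For \eqref{D3}, note that on a ray the Poisson kernel is a decreasing
function of the angular distance from that ray. Suppose a boundary
function has mean zero, and that its even part about the ray is
non-negative up to some angle and non-positive beyond. Its Poisson
integral is then non-negative along the ray.

Consider first either ray bounding sector $1$. The function
$\Phi-\frac76g-0.07$ has mean zero. Within $2\pi/3$ of the ray, its
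even part is at least $\frac1{24}g-0.046>0$, and beyond that angle it
is $-\frac1{12}g$. So the observation applies. For $k=1$, we have
$p_1\le\frac43$, while $p_1'$ rises from $\frac43$ to
$\frac{19}{12}$. For the other adjacent cusp, $p_k\le\frac{13}{12}$
and $p_k'\le\frac{13}{12}\frac{1+u}{1-u}\le p_1'$, where
$u=\varrho^2/7$. Hence
\begin{equation}
\mu\le1.806+0.240\,\varrho^2,\qquad\Phi\ge1.823+0.478\,\varrho^3 .
\end{equation}
Here the right side of \eqref{cubic} is less than $0.01$, which is
sufficient.

On the ray between sectors $\infty$ and $0$, the observation applies
to the function equal to $t_k$ on arc $k$. The remainder of $\Phi$ is
at least $\frac{13}{12}g+0.07$. The left and right movers have
$\cos\theta=\frac5{13}$ and $-\frac5{13}$ respectively. So
$p_k\le\frac{17}{15}$, and $p_k'$ rises from $\frac{13}{12}$ to
$\frac54$. Hence
\begin{equation}
\mu\le1.690+0.065\,\varrho^2,\qquad\Phi\ge1.697+0.444\,\varrho^3 .
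\end{equation}
The right side of \eqref{cubic} is less than $0.001$, and \eqref{D3}
is proved.

\subsection{Two cusps at $\tau_1$}

Finally, take
\begin{equation}
w(\tau)=-\tfrac i3e^{i\theta_1}\zeta,\qquad
w(\sigma)=-\tfrac i3e^{i\theta_1}\bar\zeta .
\end{equation}
For $\zeta=e^{is}$, \eqref{poisson} gives
$p_k+p_k'=\frac{65}{24}-\frac32|\cos s|$ on both arcs. Let $\Phi$ be
this function plus $0.05$. Then
\begin{equation}
\Phi(0)=\frac{65}{24}-\frac3\pi+0.05=1.8034\ldots<\tfrac{24}{13}-\tfrac1{50}.
\end{equation}
On the circle $p_k,p_k'\le\frac{13}6$, and
$\Lambda(\frac{13}6)<1.01<\Phi$. On the rays $\zeta=\pm i\varrho$,
\begin{equation}
\Phi=\Phi(0)+\frac6\pi\sum_{j\ge1}\frac{\varrho^{2j}}{4j^2-1}
\ge1.803+0.636\,\varrho^2 .
\end{equation}
There $\cos\theta=\pm\frac5{13}$ and $u=\varrho/3$, so
$\max(p_k,p_k')$ rises from $\frac{13}{12}$ to $\frac53$, and
$\mu\le1.665+0.466\varrho$. As $0.466\varrho-0.636\varrho^2<0.09$,
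this disc is also good. The proof of \eqref{main} is complete.

\section{Free energy and entropy}
\label{thermo}

Factor the vacuum term out of the light sum, by writing
$L=e^{-iN(\tau-\bar\sigma)}\mathcal Z$. The function $\mathcal Z$
plays the part of the loop corrections around thermal AdS. By
\eqref{Lbound}, $|\mathcal Z|\le e^{o(c)}$ for $y,y'\ge\frac12$. On
$\mathcal F$ we have $p_0,p_1\le y+1/y$, so the second entry of
\eqref{Lbound} for $L_0$ and $L_1$ is at most
$\frac12+\frac14(y+1/y)<2y$. Thus \eqref{main} gives
\begin{equation} \label{upperZ}
\ln|Z|\le-I_s+o(c)
\end{equation}
on every torus, including the phase boundaries and the triple point.
Away from the phase boundaries, $L_0$ and $L_1$ are exponentially
subleading, so $Ze^{I_s}-\mathcal Z$ is exponentially small in $c$.

Equality in \eqref{upperZ} could fail at a zero of $\mathcal Z$, but
it cannot fail on a large set. Fix $y>\frac12$. The function $\mathcal
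Z(s+iy,\bar s+iy)$ is holomorphic in the strip $|\im s|<y-\frac12$. It
is bounded there by $e^{E}$ with $E=o(c)$, and it is at least one at
$s=0$. So $E-\ln|\mathcal Z|$ is a non-negative superharmonic function
which is at most $E$ at the origin. The Riesz representation and
Harnack's inequality bound its integral over $-\frac12\le s\le\frac12$
by a constant times $E$. It follows that \textit{for every
$\frac12$-sparse sequence,
\begin{equation} \label{phase}
\frac1c\ln|Z(\tau,\tau)|\ \longrightarrow\
\frac\pi6\max_{\gamma\in SL(2,\mathbb Z)}\im\gamma\tau
\end{equation}
in measure on compact subsets of the upper half plane.} This is
\eqref{saddle}, with the full phase diagram of section~\ref{rev}.

Inside a phase, the convergence is pointwise wherever $|\mathcal Z|\ge
e^{-o(c)}$ in the dominant frame. Suppose this holds in a complex
neighbourhood, as it does when $\mathcal Z$ tends to a non-vanishing
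one-loop determinant. Then $\ln Z$ differs from its classical value by
a holomorphic function with real part $o(c)$, whose derivatives are
therefore $o(c)$ too. In the phase of the black hole $(m,n)$, varying
$\beta=2\pi/\kappa$ at fixed angular velocity rescales $m\tau+n$.
Under this rescaling \eqref{action} is proportional to $1/\beta$, so
\begin{equation}
S=\left(1-\beta\frac\partial{\partial\beta}\right)\ln|Z|
=4N\im\gamma\tau+o(c)=\frac A{4G}+o(c).
\end{equation}
The area law for the Euclidean entropy thus follows from the sum over
states, for each member of the $SL(2,\mathbb Z)$ family, throughout
the region in which it dominates.

As an example, under the same condition on $\mathcal Z$, the line
$x=\frac12$ gives
\begin{equation}
\ln\left|\mathrm{Tr}\,(-1)^{h-\bar h}e^{-2\pi y(h+\bar h-c/12)}\right|
=\frac{\pi c}6\max\left(y,\ \frac{4y}{1+4y^2},\ \frac1{4y}\right)+o(c),
\end{equation}
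away from the transitions at $y=\sqrt3/2$ and $y=1/(2\sqrt3)$. Such
spin-refined traces were studied from the gravity side in~\cite{gk}.
Taking absolute values determines this one only for $y>1$ and
$y<\frac14$, which misses both transitions and all of the middle
phase.

There are spectra to which all of this applies. Chang, Liu and
Ma~\cite[Theorem 2.2(i)]{clm} construct, for all large $c$, discrete
modular invariant spectra with positive integer degeneracies. Their
non-vacuum primaries have $h,\bar h\ge(c-1)/24$, and dimensions
exceeding $(c-1)/12$ by a fixed fraction. The only light states are
then vacuum descendants, and on the torus $\mathcal
Z\to\prod_{j\ge2}|1-e^{2\pi ij\tau}|^{-2}$. For any such spectrum,
\eqref{main} says that $Z$ is the sum of three images of the vacuum
character, each of them positive, with relative error $O(e^{-c/200})$.
This includes the phase boundaries and the triple point. I do not know
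of an explicit full CFT which has been shown to be $\frac12$-sparse.
Symmetric orbifolds saturate the bound with $\alpha=1$~\cite{hks}, and
their phases are studied by other means~\cite{keller}.

The same spectra show that the usual sparseness condition would not
have been enough. Take one of them, and for $\alpha>\sqrt3/2$ add
$\lfloor e^{2\alpha N}\rfloor$ times the partition function of a
compact free boson. The added term is modular invariant and positive
on the torus, and it represents Virasoro primaries with $h,\bar
h\ge(c-1)/24$. Its light states number $e^{2\alpha N+o(c)}$ and have
$h,\bar h=c/24+o(c)$, so the new sequence is $\alpha$-sparse. But it
has $\ln|Z|=2\alpha N+o(c)$ wherever $y<\alpha$ in $\mathcal F$, which
contradicts \eqref{upperZ}. For $\alpha=1$, this is the entire region
below $\im\tau=1$.

The critical exponent for universality of the phase diagram, among
positive modular invariant spectra, therefore lies between $\frac12$
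and $\sqrt3/2$. I have not determined it, and the discs of
section~\ref{discs} were chosen for ease of calculation. It is also
open whether the bound on states of low twist can be replaced by a
bound on states of low dimension alone. In higher dimensions, there is
no known substitute for modular invariance on $S^1\times S^{d-2}$, and
a comparable derivation of \eqref{saddle} would need a different idea.

\end{document}
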